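# Exact finite-size scaling of infection fronts in a dilute random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diffusive SIR model on an $L\times L$ lattice in which a random fraction $p$ of the sites does not transmit. Simulations have suggested a continuous transition at $p_c\approx0.92$. We prove that this threshold is a finite-size effect, and we determine the behaviour near it in the joint limit $p\to1$, $L\to\infty$. The threshold has a Weibull law with $1-p_c\sim L^{-2/n_*}$, where $n_*$ is the size of the smallest self-sustaining cluster. The velocity is an explicit staircase function of $\nu=2\ln L/|\ln(1-p)|$. The time-integrated amplitude scales as $(1-p)^{n_*}$. The squared width scales as $(1-p)^{-\lfloor\nu\rfloor}$, and the rescaled front converges to an explicit functional of a Poisson process.

## 1 Introduction

The level of protection needed to stop a travelling epidemic depends on how the protection is distributed in space. A minimal setting for this question is the diffusive Kermack–McKendrick model [1] with a transmission rate that vanishes on a random fraction $p$ of the sites. Kolton and Laneri [2] simulated it on lattices of side up to 2048. They reported that the front stops at $p_c\approx0.92$, above the homogenized value $0.8$. They fitted powers of $p_c-p$ to its velocity, amplitude and squared width, with exponents $0.6$, $2.2$ and $-2.4$. Later simulations [3] found thresholds for other kinds of disorder, and a roughness roughly compatible with the Kardar–Parisi–Zhang (KPZ) class away from threshold. We know of no derivation of this critical behaviour.

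For a fixed infinite medium, spreading speeds of Fisher–KPP equations and branching walks are well studied [4–7]. In one dimension, front fluctuations have been treated both rigorously [8] and numerically [9]. These theories, like rare-region arguments [10], lead one to expect that arbitrarily rare favourable regions sustain propagation. They do not describe a sample that is too small to contain those regions.

Some ingredients of such a description are known. A single favourable patch can impose a speed set by its principal eigenvalue [11,12], and can ignite ahead of a front [13]. Missel and Dahmen [14] related the passage of discrete particles between sparse oases to hopping conduction.

Here we solve the finite-size problem in the dilute limit. We reduce the nonlinear dynamics to an optimization over chains of clusters, with an error smaller than the width of the front, and deduce the threshold, velocity, amplitude and geometry. Sec. 2 defines the model and Sec. 3 treats isolated clusters. Sec. 4 gives the results for the random medium, and Sec. 5 discusses their scope. The longer proofs are in the Appendices.

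## 2 The model and its phenomenology

Sites are $\mathbf r=(x,y)$, with $1\le x\le L$ and $y$ periodic of period $L$. The susceptible and infected fractions obey

$$\dot S=-\beta\eta_{\mathbf r}SI,\qquad \dot I=\beta\eta_{\mathbf r}SI-\gamma I+D\Delta I. \tag{1}$$

Here $\Delta$ is the lattice Laplacian, $\beta>\gamma>0$, and $I=0$ on the walls $x=0,L+1$. Independently, each site is *active* ($\eta_{\mathbf r}=1$) with probability $q=1-p$, and has $\eta_{\mathbf r}=0$ otherwise. Initially $S=1$ and $I=I_0\delta_{x,1}$, with $I_0>0$. This is the lattice model of Ref. [2] in continuous time.

As is classical [15], we use the cumulative infection $U=\int_0^tI\,dt'$. Then $S=e^{-\beta\eta U}$, and

$$\dot U=D\Delta U-\gamma U+\eta\,(1-e^{-\beta U})+I_0\delta_{x,1},\qquad U(\cdot,0)=0. \tag{2}$$

The function $U$ increases with $t$ and is at most $(1+I_0)/\gamma$.

We call an active site *burnt* once $U\ge\theta$, where $\theta>0$ is a small constant fixed in Sec. 3. Let $X(t)$ be the largest $x$ of a burnt site, or zero if there is none. The velocity is $c=X(t)/t$ at time $t=t_0L$. The constant $t_0$ is any number in $(0,1/c_\infty)$, with $c_\infty$ given by Eq. (7).

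Unless stated otherwise, we take $q\to0$ and $L\to\infty$ with

$$\frac{2\ln L}{\ln(1/q)}\to\nu\in[1,\infty),\qquad n=\lfloor\nu\rfloor,\qquad \ell=q^{-n/2}. \tag{3}$$

For non-integer $\nu$, the largest clusters in the sample have $n$ sites and lie a distance of order $\ell$ apart. The phenomenology is as follows.

1. The infection first takes hold when a cluster of $n_*$ sites appears.
2. The best $n$-site clusters are ignited directly from the initial column, and they set the velocity.
3. The more numerous $n_*$-site clusters account for almost all infections.
4. The front fills the gaps between the best clusters at a lower speed, which makes its width of order $\ell$.

Below, "whp" means with probability tending to one. The letter $C$ denotes constants independent of $q$ and $L$, which may change from line to line.

## 3 Homogeneous background and isolated clusters

In a medium with no active sites, $e^{\lambda t-\mathbf k\cdot\mathbf r}$ solves the equation for $I$ when $\lambda=H(\mathbf k)$, where

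$$H(\mathbf k)=2D(\cosh k_1+\cosh k_2-2)-\gamma .$$

For $\lambda>-\gamma$, define

$$\alpha_\lambda(\mathbf r)=\max_{H(\mathbf k)\le\lambda}\mathbf k\cdot\mathbf r,\qquad \kappa(\lambda)=\operatorname{arccosh}\Big(1+\frac{\lambda+\gamma}{2D}\Big).$$

The function $\alpha_\lambda$ is a norm, and $\alpha_\lambda(x,y)\ge\kappa|x|=\alpha_\lambda(x,0)$. For $\lambda>0$ we put

$$\|\mathbf r\|_\lambda=\alpha_\lambda(\mathbf r)/\lambda,\qquad v(\lambda)=\lambda/\kappa(\lambda). \tag{4}$$

Since $H$ is convex and $H(0)<0$, the norm $\|\cdot\|_\lambda$ strictly decreases with $\lambda$. Hence $v$ strictly increases.

Let $G_\lambda=(\lambda+\gamma-D\Delta)^{-1}$ on $\mathbb Z^2$. We use two properties:

$$G_\lambda(\mathbf r)\le Ce^{-\alpha_\lambda(\mathbf r)},\qquad G_{\lambda'}\le\frac{\lambda+\gamma+8D}{\lambda'+\gamma+8D}\,G_\lambda\quad(\lambda'>\lambda). \tag{5}$$

The first follows by stopping the exponential martingale of the random walk when it hits $\mathbf r$. Summing over images shows that it also holds with periodic $y$ and $|x|\le L$, if differences are measured to the nearest image. The second is an operator inequality, valid because $0\le-D\Delta\le8D$.

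A *shape* $A$ is a finite subset of $\mathbb Z^2$, not necessarily connected, taken up to translation. Its *rate* $\lambda(A)$ is the top eigenvalue of $D\Delta-\gamma+\beta1_A$. Equivalently, it is the value of $\lambda$ at which the matrix $\beta G_\lambda|_A$ has norm one. Set

$$\lambda_0=-\gamma,\qquad \lambda_m=\sup_{|A|=m}\lambda(A),\qquad n_*=\min\{m:\lambda_m>0\}. \tag{6}$$

**Lemma 1.** *For each $m\ge1$ and $\delta>0$, only finitely many $m$-site shapes have rate at least $\lambda_{m-1}+\delta$. The supremum in (6) is attained, and $\lambda_m$ increases strictly to $\beta-\gamma$.*

*Proof.* A shape of large diameter splits into two distant parts, each of rate at most $\lambda_{m-1}$. At $\lambda=\lambda_{m-1}+\delta$, Eq. (5) bounds the two diagonal blocks of $\beta G_\lambda|_A$ by $1-1/C$ and makes the other blocks small. The norm is then below one, which proves finiteness. Adding a site strictly raises the rate, by the Perron–Frobenius theorem. By induction, the supremum is therefore attained and increases strictly. Large squares give the limit. ∎

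We call an $m$-site shape *optimal* if its rate is $\lambda_m$. We assume $\lambda_{n_*-1}<0$, which excludes at most countably many values of $\beta$. We fix any $\theta\in(0,\lambda_{n_*}/\beta^2]$. Finally, we set $c_m=0$ for $m<n_*$, and

$$c_m=v(\lambda_m)\quad(m\ge n_*),\qquad c_\infty=\lim_m c_m=\frac{\beta-\gamma}{\operatorname{arccosh}(1+\beta/2D)}. \tag{7}$$

Ref. [2] uses $\beta=D=1$ and $\gamma=0.2$. For these values $c_\infty\approx0.83$, and Appendix E shows that $\lambda_5<0<\lambda_6$. Thus $n_*=6$.

## 4 Inhomogeneous case

### 4.1 Ignition times

Put $a=\ln^2L$. The following estimate is deterministic, and holds for large $L$ whatever the rest of the medium. It is proved in Appendix A.

**Lemma 2.** *Fix $\theta'>0$ and a shape $A\ni0$ of rate $\lambda\ge\beta^2\theta$. Suppose that the sites of $\mathbf z+A$ are active and that $\mathbf z$ is farther than $a$ from the walls. If $U(\mathbf v,t)\ge\theta'$, then a site of $\mathbf z+A$ is burnt by time*

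$$t+\|\mathbf z-\mathbf v\|_\lambda+C\sqrt L .$$

Since $U\ge1/C$ on the first column at $t=1$, such a copy of $A$ always burns by time $x_{\mathbf z}/v(\lambda)+C\sqrt L$.

Now link active sites whose distance is at most $a$, and call the components *clusters*. We need three facts in the limit (3).

- **(P1)** Whp no cluster has more than $n$ sites. The probability of failure is at most $CL^2a^{2n}q^{n+1}$.
- **(P2)** Whp no copy of a given $n$-site shape lies within $2a$ of a wall. The expected number is $O(aLq^n)$, and $\nu<2n$.
- **(P3)** Take finitely many $n$-site shapes and finitely many disjoint windows of side $O(\ell)$. With lengths divided by $\ell$, the positions of their active copies converge to independent Poisson processes of unit intensity.

For (P3) we use the Chen–Stein bound [16]. It bounds the total variation distance to a Poisson process by $C(b_1+b_2)$. Here $b_1$ sums products of probabilities over overlapping pairs of copies, and $b_2$ sums joint probabilities over distinct overlapping pairs. Two distinct copies cover at least $n+1$ sites, so $b_1+b_2=O(q)$.

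Label each cluster by one of its sites $\mathbf z$, and write $\lambda_{\mathbf z}$ for its rate. For $\lambda>\max(\lambda_{n-1},0)$, define recursively

$$\tau_\lambda(\mathbf r)=\min\Big\{\frac{x}{v(\lambda)},\ \min_{\mathbf z:\ \lambda_{\mathbf z}>\lambda}\big[\tau_{\lambda_{\mathbf z}}(\mathbf z)+\|\mathbf r-\mathbf z\|_\lambda\big]\Big\}. \tag{8}$$

By (P1) and Lemma 1, the recursion has bounded depth. It minimizes over chains of clusters with decreasing rates, each leg being measured in the norm of the cluster at which it ends.

Fix $0<\epsilon<(n+1-\nu)/2$ and put

$$\mathcal E=L^{1/2}+q^{1/2-\epsilon}L .$$

Since $\nu<n+1\le2n$, we have $\mathcal E=o(\ell)$ as well as $\mathcal E=o(L)$.

**Theorem 1.** *Fix $\mu>\max(\lambda_{n-1},0)$. Whp the following hold.*

*(a) For all $\mathbf r$ and $t$,*

$$U(\mathbf r,t)\le\exp\{\mu\,[t-\tau_\mu(\mathbf r)]+C\mathcal E\}.$$

*(b) If $\mu\ge\beta^2\theta$, every cluster with $\lambda_{\mathbf z}>\mu$ first burns at time $\tau_{\lambda_{\mathbf z}}(\mathbf z)+O(\mathcal E)$.*

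Part (a) is proved in Appendix B. Applied with $\lambda_{\mathbf z}$ in place of $\mu$, it gives the lower bound in (b). The upper bound follows from (P2) and Lemma 2, applied along a minimizing chain.

### 4.2 Threshold

Couple all values of $p$ by attaching a uniform random number to each site and activating the site when its number is at most $q$. Let $1-p_c(L)$ be the least $q$ at which $D\Delta-\gamma+\beta\eta$, with the boundary conditions of the sample, has an eigenvalue above $1/L$. At this point a small infection begins to grow on the time scale of a crossing.

**Theorem 2.** *Let $N_*$ be the number of $n_*$-site shapes with positive rate. For every $s>0$, as $L\to\infty$,*

$$\mathbb P\big(L^2[1-p_c(L)]^{n_*}>s\big)\to e^{-N_*s}. \tag{9}$$

*Proof.* Take $q^{n_*}=s/L^2$, so that $\nu=n_*$. By Lemma 1, $N_*$ is finite. By (P3), the probability that none of these shapes occurs tends to $e^{-N_*s}$.

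If one occurs, it lies away from the walls by (P2). Its truncated eigenfunction then gives an eigenvalue above $1/C$.

If none occurs, all clusters have rate at most zero by (P1). Equation (B2) shows that $\beta G_{1/L}$, restricted to the active sites, has norm below one. A positive eigenfunction with eigenvalue at least $1/L$ would satisfy $\phi\le\beta G_{1/L}\eta\phi$, which is then impossible. ∎

For the parameters of Ref. [2], $1-p_c$ is thus of order $L^{-1/3}$. At $L=2048$ one has $1-L^{-1/3}\approx0.92$. The reported threshold therefore lies on the predicted scale. This comparison ignores the prefactor in (9) and corrections in $q$.

### 4.3 Front velocity

**Theorem 3.**

*(a) If $\nu$ is not an integer, then $c\to c_{\lfloor\nu\rfloor}$ in probability.*

*(b) If $q\to0$ and $\nu=\infty$, then $c\to c_\infty$ in probability.*

*(c) For every fixed $p<1$, whp $c\ge c_\infty-o(1)$ as $L\to\infty$. If $q$ is small, also whp $c\le c_\infty+Cq^{1/3}$.*

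*Proof.* Suppose that $m\ge n_*$ and $L^2q^m\to\infty$, and fix a small $\delta>0$. The slab $c_m-2\delta\le x/t\le c_m-\delta$ contains at least $L^2/C$ disjoint translates of an optimal $m$-site shape. Whp one of them is active, and by Lemma 2 it burns before time $t$. This gives all the lower bounds, with $m=n$ in (a) and $m$ arbitrary in (b) and (c).

For the upper bound in (a), suppose first that $n\ge n_*$. Theorem 1(a) with $\mu=\lambda_n$ has $\tau_\mu=x/c_n$, so $X(t)\le c_nt+C\mathcal E$. If $n<n_*$, it gives $X(t)\le v(\mu)t+C\mathcal E$ for every $\mu>0$, and $v(\mu)\to0$ as $\mu\to0$.

The remaining upper bounds follow from Eq. (B4). ∎

The velocity therefore jumps from zero to $c_{n_*}$, and jumps again at every larger integer $\nu$. In an infinite system it does not tend to zero as $p\to1$. The global fit of Ref. [2] falls below $c_\infty$ for $p>0.71$, so it cannot describe the large-$L$ limit there.

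### 4.4 Front amplitude

For an $n_*$-site shape of positive rate, let $W_A$ be the positive solution of

$$W_A=G_0\big[1_A(1-e^{-\beta W_A})\big]. \tag{10}$$

This is a system of $n_*$ equations for the values on $A$. By strict concavity, it has one positive solution if $\lambda(A)>0$ and none otherwise. Put $\mathcal M=\sum_A\sum_{\mathbf r}W_A(\mathbf r)$, where the first sum runs over the $N_*$ shapes.

Let $\langle\cdot\rangle$ denote the average over the middle half of the sample, $L/4<x\le3L/4$. With $\max_x$ taken over the same range, define

$$J=\frac2L\int_0^\infty\big\langle\max_xI(x,y,t)\big\rangle_y\,dt .$$

For a steady front, $J$ is the amplitude $I_{\max}$ of Ref. [2] divided by the velocity.

**Theorem 4.** *If $\nu>n_*$, then in probability*

$$q^{-n_*}\langle U(\cdot,\infty)\rangle\to\mathcal M,\qquad q^{-n_*}\langle1-S(\cdot,\infty)\rangle\to\gamma\mathcal M .$$

*If also $\nu<2n_*$, then whp $\theta-o(1)\le q^{-n_*}J\le\mathcal M+o(1)$.*

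The proof is in Appendix C. The amplitude exponent is thus the integer $n_*$, measured from $p=1$.

Summing (10) over $y$ shows that $\sum_yW_A$ is proportional to $e^{-\kappa(0)|x|}$ on each side of the cluster. This suggests an origin for the cusp and the reduced asymmetry seen in Ref. [2]. We make no claim about the instantaneous profile measured there.

### 4.5 Dynamic roughening

Let $n>n_*$. Since most sites never burn, we define the front at the resolution $\rho=q^{1/4}\ell$. Let $\mathcal T(\mathbf r)$ be the first time at which a site within distance $\rho$ of $\mathbf r$ is burnt. The displacement field and squared width are

$$u(y,t)=\max\{x:\mathcal T(x,y)\le t\},\qquad w^2=\big\langle(u-\langle u\rangle_y)^2\big\rangle_y ,$$

with $u=0$ if the set is empty. This field follows the leading edge, whereas the one in Ref. [2] follows the crest of $I$.

To describe the limit, take an independent Poisson process of unit intensity in $\mathbb R^2$ for each $n$-site shape with rate above $\lambda_{n-1}$. Give each point the rate of its shape. Define

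$$\tau(\mathbf r)=\inf\Big\{\frac{x_{\mathbf z_1}}{c_n}+\sum_{i=2}^k\|\mathbf z_i-\mathbf z_{i-1}\|_{\lambda_{\mathbf z_i}}+\|\mathbf r-\mathbf z_k\|_{\lambda_{n-1}}\Big\}, \tag{11}$$

where the infimum is over $k\ge1$ and chains with $\lambda_n=\lambda_{\mathbf z_1}>\dots>\lambda_{\mathbf z_k}$. Put

$$h(y)=\sup\{x:\tau(x,y)\le0\}.$$

**Theorem 5.** *Let $\nu$ be non-integer, $n=\lfloor\nu\rfloor>n_*$, and $t=t_0L$. Then*

$$\frac{u(\lfloor\ell y\rfloor,t)-c_nt}{\ell}\ \Longrightarrow\ h(y)$$

*in finite-dimensional distributions. Moreover, in probability,*

$$(1-p)^n\,w^2\to\sigma_n^2:=\operatorname{Var}h(0)\in(0,\infty). \tag{12}$$

*The field $h$ is stationary and non-positive. If $N_n$ is the number of optimal $n$-site shapes, then for $s>0$*

$$e^{-Cs^2}\le\mathbb P(h(0)<-s)\le e^{-N_n(c_{n-1}/c_n)s^2},\qquad |\operatorname{Cov}(h(0),h(y))|\le Ce^{-y^2/C}. \tag{13}$$

The proof is in Appendix D. The limit does not depend on $t_0$, so the front has reached a steady state. Equation (12) gives

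$$\frac{\ln w}{\ln L}\to\frac{\lfloor\nu\rfloor}{\nu}>\frac12 .$$

Despite this large width, the limiting front is not self-affine at large scales. By (13), its structure factor stays bounded at long wavelengths.

## 5 Conclusions

In the dilute limit, the critical behaviour of model (1) is controlled by the eigenvalues $\lambda_m$ of finite clusters. They give the threshold law (9), the velocity staircase (7), the amplitude exponent $n_*$ and the width law (12). The exponents of the amplitude and squared width are integers that depend on the microscopic rates and on the sample size, respectively. No fixed level of random vaccination $p<1$ stops the front in an arbitrarily large sample.

These results are asymptotic, and we have not estimated the corrections at the sizes simulated in Ref. [2]. They do not decide whether the front is of KPZ type at fixed $p$ as $L\to\infty$. They also concern the deterministic equations, in which exponentially small densities can ignite distant clusters. A finite population or a numerical cutoff limits this mechanism [14,17].

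## Appendix A: Proof of Lemma 2

**Transport.** Equation (2) gives $\dot U\ge D\Delta U-\gamma U$. Thus $U$ is bounded below by transport along a random walk that jumps to each neighbour at rate $D$ and is killed at rate $\gamma$ and on the walls. In particular, a step to a neighbouring site in unit time costs at most a constant factor.

Using $O(\sqrt L)$ such steps at each end, we may replace $\mathbf v$ and $\mathbf z$ by sites farther than $C_1\sqrt L$ from the walls. Let $\mathbf d$ be their difference, and let $\mathbf k$ be the maximizer in $\alpha_\lambda(\mathbf d)$. Then $H(\mathbf k)=\lambda$ and $\mathbf d=s\nabla H(\mathbf k)$ for some $0\le s\le CL$.

Tilt the walk $Y$ to have jump rates $De^{\pm k_i}$. Its mean displacement at time $s$ is then $\mathbf d$, and

$$e^{-\gamma s}\,dP=e^{\lambda s-\mathbf k\cdot Y_s}\,d\tilde P .$$

For large $C_1$, Kolmogorov's inequality keeps the tilted walk within $C_1\sqrt L$ of its mean path with probability at least $1/2$. There are $O(L)$ possible endpoints. We choose the one with the largest weight and join it to $\mathbf z$ by single steps. This gives a time $s'\ge0$ such that

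$$U(\mathbf z,t+s')\ge e^{-Q},\qquad Q=\alpha_\lambda(\mathbf z-\mathbf v)-\lambda s'+C\sqrt L . \tag{A1}$$

Since $U$ is bounded, we may enlarge $C$ so that $0\le Q\le CL$.

**Growth.** Let $B$ be the square of half-side $a$ centred at $\mathbf z$. Let $\phi>0$ be the principal Dirichlet eigenfunction of $D\Delta-\gamma+\beta1_{\mathbf z+A}$ in $B$, normalized by $\max\phi=1$. Truncating the exponentially decaying eigenfunction on $\mathbb Z^2$ shows that its eigenvalue satisfies $\lambda^B\ge\lambda-1/L$.

By the maximum principle, $\phi$ attains its maximum on $\mathbf z+A$. Its values at neighbouring sites have bounded ratios, so $\phi\ge1/C$ on $\mathbf z+A$.

Put $m=\sum_B\phi U$ and $U_A=\max_{\mathbf z+A}U$. Summation by parts and the inequality $1-e^{-\beta U}\ge\beta U-\beta^2U^2/2$ give

$$\dot m\ge\big(\lambda^B-\tfrac12\beta^2U_A\big)\,m,\qquad m\le Ca^2. \tag{A2}$$

At time $t+s'$ we have $m\ge e^{-Q}/C$. While $U_A\le1/L$, the growth rate of $m$ is at least $\lambda-C/L$. Hence $U_A$ reaches $1/L$ within a further time $Q/\lambda+O(\ln L)$.

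From then on $m\ge1/(CL)$. While $U_A\le\theta$, the growth rate is at least $\lambda/2-1/L$. So $U_A$ reaches $\theta$ within a further time $O(\ln L)$. Finally, $s'+Q/\lambda=\|\mathbf z-\mathbf v\|_\lambda+O(\sqrt L)$. ∎

## Appendix B: Upper bounds

**A path expansion.** In this Appendix, $G_\lambda$ is the Green function with periodic $y$ and no walls. It dominates the Green function of the sample. Let $\Omega$ be a set of active sites and $\lambda>0$. Suppose that $\mathsf K=\beta G_\lambda|_\Omega$ has norm at most $1-\delta$. Put

$$\hat U=\sup_te^{-\lambda t}U,\qquad b=I_0\delta_{x,1}+\eta\,1_{\Omega^c}\sup_te^{-\lambda t}\min(1,\beta U).$$

Duhamel's formula for (2) gives $\hat U\le G_\lambda(\beta1_\Omega\hat U+b)$. With $Z=\sum_{j\ge0}\mathsf K^j$, it follows that

$$\hat U\le G_\lambda b+\beta G_\lambda1_\Omega Z1_\Omega G_\lambda b .$$

Decompose each path in $Z$ at the last visit to its starting site, and repeat. This is the self-avoiding path expansion familiar from localization theory [18]. It leaves a path of distinct sites, with a loop weight at most $Z(\mathbf w,\mathbf w)\le1/\delta$ at each one. By (5),

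$$\hat U(\mathbf r)\le C\sum_{\mathbf v}b(\mathbf v)\sum_{k\ge0}\Big(\frac C\delta\Big)^k\sum_{\substack{\mathbf w_1,\dots,\mathbf w_k\in\Omega\\ \text{distinct}}}e^{-\Lambda}, \tag{B1}$$

where $\Lambda$ is the $\alpha_\lambda$-length of the polygon $\mathbf v,\mathbf w_1,\dots,\mathbf w_k,\mathbf r$.

**The spectral gap.** Assume (P1). Let $\lambda\ge0$, and let $\Omega$ be the union of the clusters with rate at most $\lambda$. By (5), the planar block of each cluster has norm at most $1-1/(CL)$ at the parameter $\lambda+1/L$. All other contributions, including periodic images, involve distances above $a$. Their row sums are $O(e^{-a/C})=o(1/L)$. Hence

$$\big\|\beta G_{\lambda+1/L}|_\Omega\big\|\le1-1/(CL). \tag{B2}$$

**Proof of Theorem 1(a).** Put $R=q^{-(1-\epsilon)/2}$. The probability that some disc of radius $R$ contains more than $M$ active sites is at most $L^2(Cq^\epsilon)^{M+1}$. For a large constant $M$, this tends to zero. Outside this event, any $M+1$ consecutive sites of a path in (B1) span a length at least $R$. Therefore

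$$k\le M+C\Lambda/R .$$

Apply (B1) at the parameter $\lambda+1/L$, with $\delta=1/(CL)$. We may keep the lengths $\alpha_\lambda$, since $\alpha$ increases with $\lambda$. There are at most $L^{2k}$ paths with $k$ intermediate sites. Their total contribution is at most

$$2^{-k}\max e^{-\Lambda+C(k+1)\ln L}\le2^{-k}\max e^{-(1-C\ln L/R)\Lambda+C\ln L}.$$

Now $\Lambda\ge\alpha_\lambda(\mathbf r-\mathbf v)$ and $L\ln L/R\le\mathcal E$. Summing over $k$ and $\mathbf v$, we obtain

$$U(\mathbf r,t)\le e^{(\lambda+1/L)t+C\mathcal E}\max_{\mathbf v}b(\mathbf v)\,e^{-\alpha_\lambda(\mathbf r-\mathbf v)} . \tag{B3}$$

Consider the finite set consisting of $\mu$ and the rates above $\mu$ of $n$-site shapes. We prove the bound in (a) for each $\lambda$ in this set, in decreasing order.

An active site $\mathbf v\notin\Omega$ belongs to a cluster $\mathbf z$ of bounded diameter with $\lambda_{\mathbf z}>\lambda$. The bound already proved at the level $\lambda_{\mathbf z}$ gives

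$$\min(1,\beta U)\le\min(1,\beta U)^{\lambda/\lambda_{\mathbf z}}\le e^{\lambda[t-\tau_{\lambda_{\mathbf z}}(\mathbf z)]+C\mathcal E}$$

at $\mathbf v$. Its contribution to $b(\mathbf v)$ is thus at most $e^{-\lambda\tau_{\lambda_{\mathbf z}}(\mathbf z)+C\mathcal E}$. At the highest level there are no such sites. The first column contributes at most $Ce^{-\kappa(\lambda)x}$ to the maximum in (B3).

By (8), that maximum is therefore at most $e^{-\lambda\tau_\lambda(\mathbf r)+C\mathcal E}$. For $t\le L/v(\lambda)$, the factor $e^{t/L}$ is bounded, and the claim follows. For larger $t$ the claim is trivial, because $U$ is bounded and $\tau_\lambda\le L/v(\lambda)$. ∎

**A bound for all $L$.** Let $\Omega$ contain all active sites, and take $\lambda=\beta-\gamma+\delta$ with $\delta$ small. Then $\|\mathsf K\|\le\beta/(\beta+\delta)$.

In (B1), use $e^{-\Lambda}\le e^{-(1-\delta)\alpha_\lambda(\mathbf r-\mathbf v)}e^{-\delta\Lambda}$. A given set of $k$ distinct sites is active with probability $q^k$, and $\sum_{\mathbf w}e^{-\delta\alpha_\lambda(\mathbf w)}\le C\delta^{-2}$. Hence

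$$\mathbb E\,\hat U(\mathbf r)\le CL\,e^{-(1-\delta)\kappa(\lambda)x}\sum_{k\ge0}(Cq/\delta^3)^k .$$

For $\delta=C_2q^{1/3}$ with $C_2$ large, the series is at most 2. By Markov's inequality, $\hat U\le L^4e^{-(1-\delta)\kappa(\lambda)x}$ at every site, with probability at least $1-C/L$. On this event, for small $q$,

$$X(t)\le(c_\infty+Cq^{1/3})\,t+C\ln L . \tag{B4}$$

## Appendix C: Proof of Theorem 4

Write $U_\infty=U(\cdot,\infty)$. Let $\mathbf r$ lie in the middle half, let $B$ be the square of half-side $a$ around it, and let $\mathcal A$ be the set of active sites in $B$. The stationary form of (2) gives

$$U_\infty=G_0^B\big[1_{\mathcal A}(1-e^{-\beta U_\infty})\big]+\psi\quad\text{in }B. \tag{C1}$$

Here $G_0^B\le G_0$ is the Dirichlet Green function, and $0\le\psi\le Ce^{-\operatorname{dist}(\cdot,\partial B)/C}$ is the boundary term. There are three cases.

*Case 1: $|\mathcal A|>n_*$.* The expected number of such sites $\mathbf r$ is $O(L^2(a^2q)^{n_*+1})=o(L^2q^{n_*})$. Since $U_\infty$ is bounded, they are negligible.

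*Case 2: $|\mathcal A|\le n_*$ and $\lambda(\mathcal A)<\lambda_{n_*-1}/2$.* By (5), $\|\beta G_0|_{\mathcal A}\|\le1-1/C$. Bound $1-e^{-\beta U}$ by $\beta U$ in (C1) and expand as in Appendix B. Each path has at most $n_*$ intermediate sites, so $U_\infty(\mathbf r)\le Ce^{-a/C}=o(q^{n_*})$.

*Case 3: $\mathcal A=\mathbf z+A$, with $|A|=n_*$ and $\lambda(A)\ge\lambda_{n_*-1}/2$.* By Lemma 1, there are finitely many such shapes. Set $W_A=0$ if $\lambda(A)\le0$.

Suppose that $|\mathbf z-\mathbf r|\le a/3$. By (C1), every limit point of $U_\infty|_{\mathcal A}$ solves (10). If $\lambda(A)>0$, this limit is nonzero, since otherwise (A2) would make the bounded quantity $m$ grow exponentially. By uniqueness, the limit is $W_A$ in either case. If instead $|\mathbf z-\mathbf r|>a/3$, both $U_\infty(\mathbf r)$ and $W_A(\mathbf r-\mathbf z)$ are $O(e^{-a/C})$. Thus, uniformly,

$$U_\infty(\mathbf r)=W_A(\mathbf r-\mathbf z)+o(1)\,e^{-|\mathbf r-\mathbf z|/C}+O(e^{-a/C}).$$

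By Chebyshev's inequality, each of these shapes has $(1+o(1))L^2q^{n_*}/2$ active copies in the middle half. Summing over $\mathbf r$ gives the first limit. The terms of these copies lost to Case 1, or to the edges of the middle half, total $o(L^2q^{n_*})$ whp.

The second limit follows in the same way, since (10) implies $\sum_{\mathbf r\in A}(1-e^{-\beta W_A})=\gamma\sum_{\mathbf r}W_A$.

Finally, $\max_xI\le\sum_xI$ gives $J\le\langle U_\infty\rangle$. Conversely, a row containing a burnt site has $\int\max_xI\,dt\ge\theta$. Every active copy of an optimal $n_*$-site shape in the middle half burns, by Lemma 2. The expected number of pairs of copies sharing a row is

$$O(L^3q^{2n_*}+L^2q^{n_*+1}),$$

which is $o(L^2q^{n_*})$ when $\nu<2n_*$. Hence whp at least $(1-o(1))L^2q^{n_*}/2$ rows contain a burnt site. This gives the lower bound on $J$. ∎

## Appendix D: Proof of Theorem 5

By Lemma 1, we can choose $\lambda^-\in(\lambda_{n-1},\lambda_n)$ above the rate of every non-optimal $n$-site shape. Let $\lambda_{n-1}<\mu\le\lambda^-$.

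**Arrival times.** Whp every site has an active optimal $(n-1)$-site shape within distance $\rho/2$, away from the walls. Indeed, the probability of failure is at most $L^2e^{-\rho^2q^{n-1}/C}$, and $\rho^2q^{n-1}=q^{-1/2}$. If $\mathbf v$ is burnt at time $t'$, Theorem 1(a) and Lemma 2 then give, uniformly,

$$\tau_\mu(\mathbf r)-o(\ell)\le\mathcal T(\mathbf r)\le t'+\|\mathbf r-\mathbf v\|_{\lambda_{n-1}}+o(\ell). \tag{D1}$$

**Locality.** Since $v(\lambda^-)<c_n$, a leg $\mathbf d$ with rate at most $\lambda^-$ costs at least $d_x/c_n+|\mathbf d|/C$. Consequently, a chain ending at $\mathbf r$ costs at least

$$x/c_n+\Lambda^-/C, \tag{D2}$$

where $\Lambda^-$ is the total Euclidean length of such legs. This includes the leg from the wall if the first cluster is not optimal.

Let $d(\mathbf r)$ be the distance from $\mathbf r$ to the nearest optimal $n$-site cluster. The chain through that cluster alone costs at most $x/c_n+Cd(\mathbf r)$. A minimizing chain therefore has $\Lambda^-\le Cd(\mathbf r)$, with $C$ independent of $\mu$.

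Near $x=c_nt$, the distance $d$ is of order $\ell\ll L$. So the minimizing chain starts at an optimal cluster and stays within $Cd(\mathbf r)$ of $\mathbf r$. Apply (D1) at its last cluster, whose burning time is given by Theorem 1(b). We obtain

$$\tau_\mu-o(\ell)\le\mathcal T\le\tau_\mu+\omega(\mu)\,d+o(\ell), \tag{D3}$$

where $\omega(\mu)=C\max_{|\mathbf e|=1}(\|\mathbf e\|_{\lambda_{n-1}}-\|\mathbf e\|_\mu)$ tends to zero as $\mu\downarrow\lambda_{n-1}$.

**The Poisson limit.** Let $\tau_\mu^\Pi$ be defined as in (11), but using only points of rate above $\mu$, and with the last leg measured in $\|\cdot\|_\mu$. Then

$$\tau_\mu^\Pi\le\tau\le\tau_\mu^\Pi+\omega(\mu)\,d .$$

For the first inequality, delete the points of rate at most $\mu$ from a chain and use the triangle inequality. The second follows from (D2), as above.

By locality, $\tau_\mu$ on a window of size $O(\ell)$ is a continuous function of the clusters in a larger such window, outside an event of arbitrarily small probability. We may therefore apply (P3) at fixed $\mu$, and then let $\mu\downarrow\lambda_{n-1}$ in (D3). This gives

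$$\big[\mathcal T(c_nt+\ell x,\ell y)-t\big]/\ell\ \Longrightarrow\ \tau(x,y), \tag{D4}$$

uniformly on compact sets, with arguments rounded to the lattice. Windows whose separation is much larger than $\ell$ give independent limits.

**Tails.** Equations (D1) and (D2) give $u\le c_nt+o(\ell)$. For a lower bound, let $1\le j\le L/(C\ell)$ and consider the rectangle

$$j\ell\le c_nt-x'\le2j\ell,\qquad |y'-y|\le j\ell\,c_{n-1}/(2c_n).$$

An optimal cluster in it burns by time $t-j\ell/c_n+o(\ell)$. By (D1), the infection reaches row $y$ within a further time $j\ell/(2c_n)+o(\ell)$. Hence $u(y,t)\ge c_nt-2j\ell$.

The rectangle contains no such cluster with probability at most $e^{-j^2/C}$. Also, $|u-c_nt|\le L$ always. Thus, on a single event of probability tending to one, $\tilde u=(u-c_nt)/\ell$ has uniformly Gaussian tails.

**The displacement field.** Put $h_s(y)=\sup\{x:\tau(x,y)\le s\}$. This increases with $s$. By translation invariance of the Poisson processes, it has the law of $h(y)+c_ns$. Therefore $\mathbb E[h_s-h_{-s}]=2c_ns$.

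The function $\tau$ is Lipschitz. So a uniform error $s$ in (D4) places $\tilde u$ between $h_{-2s}-o(1)$ and $h_s$, provided the window is large enough to contain these points. The tail bound ensures this with probability close to one. Letting $s\to0$ proves convergence of the finite-dimensional distributions.

Two rows chosen independently at random are whp much farther apart than $\ell$. Their values of $\tilde u$ thus converge to independent copies of $h(0)$. Together with the tail bound, a second-moment computation gives

$$\langle\tilde u\rangle_y\to\mathbb Eh(0),\qquad \langle\tilde u^2\rangle_y\to\mathbb Eh(0)^2$$

in probability. This proves the convergence in (12).

**Properties of $h$.** Equation (D2) gives $h\le0$. Suppose that an optimal point lies in the triangle

$$-s\le x\le0,\qquad |y|\le|x|\,c_{n-1}/c_n .$$

Then the infection reaches $(x,0)$ by time zero, so $h(0)\ge-s$. The triangle has area $s^2c_{n-1}/c_n$, which gives the upper bound in (13).

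Conversely, if no optimal point lies within $Cs$ of the origin, (D2) forces $h(0)<-s$. This gives the lower bound. The two bounds together imply $0<\sigma_n^2<\infty$.

By (D2), $\max(h(y),-s)$ depends only on the points within $Cs$ of $(0,y)$. For $s=|y|/(3C)$, the truncated variables at $0$ and $y$ are independent. The tail bound then gives the covariance estimate. ∎

## Appendix E: The smallest self-sustaining cluster

Take $\beta=D=1$ and $\gamma=0.2$. A shape has positive rate exactly when $\|G_0|_A\|>1$. Write $g_{xy}=G_0(x,y)$.

Let $\mathbf K\approx2.6124$ and $\mathbf E\approx1.0990$ be the complete elliptic integrals of modulus $k=20/21$. The square-lattice formulas [19] give

$$g_{00}=\frac{2\mathbf K}{4.2\,\pi}\approx0.3960,\qquad g_{11}=\frac{2[(2-k^2)\mathbf K-2\mathbf E]}{4.2\,\pi k^2}\approx0.1099 .$$

The equation $(0.2-\Delta)G_0=\delta_0$ then gives $g_{10}\approx0.1658$, $g_{20}\approx0.0806$ and $g_{21}\approx0.0649$. By the maximum principle, $g_{xy}\le g_{11}$ whenever $|x|+|y|\ge2$.

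For a $2\times3$ rectangle, the constant test vector gives

$$\|G_0|_A\|\ge g_{00}+\tfrac13(7g_{10}+4g_{11}+2g_{20}+2g_{21})>1.02 .$$

Among any five sites, at most five of the ten pairs are nearest neighbours. The top eigenvalue of a traceless symmetric $5\times5$ matrix is at most $\sqrt{4/5}$ times its Frobenius norm. Applying this to the off-diagonal part, every five-site shape satisfies

$$\|G_0|_A\|\le g_{00}+\sqrt{8(g_{10}^2+g_{11}^2)}<0.96 .$$

Hence $\lambda_5<0<\lambda_6$.
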